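\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp non-transversal intersection]{Sharp non-transversal intersection in the mean-field theory of superconductivity in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the problem $F(D^2u)=\chi_{\{\nabla u\neq0\}}$ in a half-ball, with zero data on the flat part, the free boundary is shown to lie in the region $x_n\le C|x'|/|\log|x'||$ near a contact point. This holds in every dimension and for every uniformly elliptic operator, and the modulus is optimal for each operator. Blow-ups are unique and are classified. The part of the free boundary on which $u$ vanishes is a $C^{1,\log}$ graph, while the full free boundary need not be a hypersurface.
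\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and let $F$ be uniformly elliptic. This paper concerns the problem
\begin{equation}\label{eqF}
\begin{cases}
F(D^2u)=\chi_\Omega & \text{in } B_1^+,\\
u=0 & \text{on } B_1',
\end{cases}
\qquad \Omega=\{\nabla u\neq0\}\cap B_1^+,
\end{equation}
whose free boundary is $\Gamma=\partial\Omega\cap B_1^+$. No sign is imposed on $u$, and $F$ need not be convex or differentiable. The equation is understood in a viscosity sense, given in \S\ref{pre}, which includes all strong $W^{2,n}$ solutions. Equations with patches of zero gradient come from the mean-field model of superconducting vortices \cite{Ch,CRS}; their interior theory was developed in \cite{CS,CSS}.

The question is how $\Gamma$ approaches a contact point, that is, a point of $\overline\Gamma\cap B_1'$. For the Laplacian, Matevosyan \cite{Ma} showed that the approach is tangential. For convex $C^1$ operators, Indrei \cite{I2} proved this and classified the blow-ups when $n=2$. In higher dimensions he obtained tangential touch under the additional hypothesis that $\{u<0\}$ has zero density at the contact point \cite{I3}; see also \cite{MM}.

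More is known for the no-sign obstacle problem, in which $\Omega$ is replaced by $\{u\ne0\}\cup\{\nabla u\neq0\}$. For the Laplacian, Shahgholian and Uraltseva \cite{SU} proved that the free boundary is a $C^1$ graph near contact points. It need not be $C^{1,\mathrm{Dini}}$, see \cite[Remark 8.8]{PSU}. For convex $C^1$ operators, tangential touch is due to Indrei and Minne \cite{IM} in the plane and to Indrei \cite{I1} in general, and \cite{I1} also gives $C^1$ regularity when $u\ge0$. More recently, Wang and Yu \cite{WY} proved tangential touch for the fully nonlinear Alt--Phillips problem, and Zahl \cite{Z} proved that flat interior free boundaries of non-negative solutions are smooth for smooth non-convex operators. The sharp rate of tangential touch does not seem to have been known, even for the Laplacian.

Let $P_1^+(M)$ be the class of solutions of \eqref{eqF} with $|u|\le M$. Let $\beta>0$ be defined by $F(\beta\, e_n\otimes e_n)=1$, and let $Q_r=\{|x'|<r,\ 0<x_n<r\}$. In the following statements $C$ and $c$ are positive constants depending only on $n$ and the ellipticity constants, and $r_0>0$ depends also on $M$.

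\begin{thm}\label{tt}
If $u\in P_1^+(M)$ and $0\in\overline\Gamma$, then
$$
\Gamma\cap B_{r_0}^+\subset\{\nabla u=0\}\cap B_{r_0}^+\subset\Big\{x:\ x_n\le \frac{C\,|x'|}{|\log|x'||}\Big\}.
$$
\end{thm}

\begin{thm}\label{bu}
If $u\in P_1^+(M)$ and $\nabla u(0)=0$, then $r^{-2}u(rx)$ converges locally uniformly as $r\to0^+$ to
$$u_0(x)=(a\cdot x')x_n+bx_n^2$$
for some $a\in\R^{n-1}$ and $b\in\R$. If $0\in\overline\Gamma$, then $a=0$, $b=\beta/2$, and
\begin{equation}\label{rate}
\Big|u(x)-\frac\beta2x_n^2\Big|\le\frac{C\,|x|\,x_n}{|\log|x||}\qquad\text{in }B_{r_0}^+.
\end{equation}
\end{thm}

\begin{thm}\label{gr}
If $u\in P_1^+(M)$ and $0\in\overline\Gamma$, then there is a non-negative $f\in C^1(B'_{r_0})$ with $f(0)=0$ such that
$$\Gamma\cap\{u=0\}\cap Q_{r_0}=\{(x',f(x')):\ f(x')>0\},$$
$u$ vanishes in $\{0<x_n\le f(x')\}$, and
$$|\nabla f(x')-\nabla f(y')|\le\frac{C}{|\log|x'-y'||}\qquad\text{for }x'\ne y'\text{ in } B'_{r_0}.$$
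\end{thm}

Solutions of the no-sign obstacle problem solve \eqref{eqF}, and their free boundary is exactly $\Gamma\cap\{u=0\}$. Theorem \ref{gr} therefore removes the assumptions that $u\ge0$ and that $F$ is convex and $C^1$ from the regularity theorem of \cite{I1}. The last result shows that the logarithm in these theorems cannot be improved, and that the restriction to $\{u=0\}$ in Theorem \ref{gr} cannot be dropped.

\begin{thm}\label{ex}
{\rm(i)} For every $n\ge2$ and every $F$ there is a bounded solution $u\ge0$ of \eqref{eqF} with $\Omega=\{u>0\}$, $0\in\overline\Gamma$, and
$$\limsup_{\Gamma\ni x\to0}\ \frac{x_n\,|\log|x||}{|x|}\ge c.$$

{\rm(ii)} For every $n\geq4$ there are a convex $C^2$ operator $F$ and a bounded smooth solution of \eqref{eqF} such that $0\in\overline\Gamma$ and $\Gamma$ is contained in a subspace of codimension two.
\end{thm}

Whether the behavior in (ii) can occur when $n=2$ or $3$ is not decided here.

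For non-convex $F$ there are no $C^{1,1}$ estimates \cite{NV}, and the proofs use none. They follow the best constant $N(r)$ in the inequality $|\nabla'u|\le Nx_n$ in $Q_r$, where $\nabla'$ is the tangential gradient. The idea of studying this quantity comes from \cite{IM,I1}, where its limit is used to select a blow-up. The main step here is the inequality
$$N(r/2)\le N(r)-\delta N(r)\min\{N(r),1\}$$
at contact points. If it fails, $u$ increases at almost the maximal rate along horizontal segments of every small height. An argument in the style of Ishii and Lions \cite{IL} then shows that $u$ has no critical points near the origin; it takes the place of the planar moving ball argument of \cite{I2}. A logarithmic modulus also occurs in the triple membrane problem \cite{SY}.

\section{Preliminaries}\label{pre}

The only assumptions on $F$ are the following.
\begin{itemize}
\item $F(0)=0$.
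\item There are $0<\lambda_0\le\lambda_1$ such that, for all symmetric matrices $X$ and $Y$,
$$\cP^-(X-Y)\le F(X)-F(Y)\le\cP^+(X-Y),$$
where $\cP^-(X)$ and $\cP^+(X)$ are the infimum and supremum of $\tr(AX)$ over $\lambda_0I\le A\le\lambda_1I$.
\end{itemize}
Constants depending only on $n,\lambda_0,\lambda_1$ are called universal, and $C,c,\alpha$ denote such constants. Note that $1/\lambda_1\le\beta\le1/\lambda_0$. Write $Q_r(y')=(y',0)+Q_r$ and
$$\omega(r)=1/|\log r|.$$

A continuous function $u$ is a \emph{solution} in an open set $D$ if, in the viscosity sense,
\begin{equation}\label{def}
0\le F(D^2u)\le1\ \text{ in }D,\qquad F(D^2u)=1\ \text{ in }\Omega=\{\nabla u\neq0\}\cap D.
\end{equation}
The first condition gives $u\in C^1(D)$ by (P1) below, so the second makes sense. If $D$ is a half-ball or a cylinder $Q_r(y')$, then $u$ is also required to vanish continuously on the flat part of $\partial D$ in $\{x_n=0\}$. Put $\Gamma=\partial\Omega\cap D$ and
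$$\Gamma_0=\{z\in\overline\Gamma:\ u(z)=0\},$$
where the closure is taken in the union of $D$ and this flat part. Thus $\Gamma_0$ contains all contact points.

If $u\in W^{2,n}$ and $F(D^2u)=\chi_{\Omega^*}$ a.e.\ for some open set $\Omega^*\supset\{\nabla u\ne0\}$, then \eqref{def} holds, since strong solutions are viscosity solutions \cite{CCKS}. This covers the setting of \cite{I2} and the no-sign obstacle problem. Solutions are preserved by the rescaling $u(rx)/r^2$, and by rotations up to a change of $F$ that keeps $\lambda_0,\lambda_1$. The conditions \eqref{def} also pass to $C^1_{loc}$ limits when the operators converge, which they always do along a subsequence.

Call $v$ a \emph{subsolution} if $\cP^+(D^2v)\ge0$ and a \emph{supersolution} if $\cP^-(D^2v)\le0$. Let $\cS(D)$ be the class of functions that are both in $D$. The maximum principles, Hopf's lemma, and the Harnack inequality and H\"older estimate in $\cS$ are used freely \cite{CC}. The following standard facts are also needed, together with their rescaled versions.

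\begin{itemize}
\item[(P1)] If $-K\le F(D^2u)\le K$ in $B_1$, then $\|u\|_{C^{1,\alpha}(B_{1/2})}\le C(\|u\|_\infty+K)$. The same holds with $Q_1$ and $\overline{Q_{1/2}}$ if $u=0$ on $B_1'$. See \cite[Theorem 8.3]{CC}, whose proof uses only the two inequalities, and \cite[Theorem 1.1]{SS}.
\item[(P2)] If $F(D^2u_1)\ge1\ge F(D^2u_2)$, then $u_1-u_2$ is a subsolution \cite[Theorem 5.3]{CC}.
\item[(P3)] If $v\le m$ is a subsolution in $Q_1$, $m\ge0$, and $v\le0$ on $B_1'$, then $v\le Cmx_n$ in $Q_{1/2}$.
\item[(P4)] If $w\ge0$ is a supersolution in $Q_1$ and $B\subset Q_1$ is a ball, then $w\ge c_B(\inf_Bw)\,x_n$ in $Q_{1/2}$, where $c_B>0$ depends only on $B$ and universal constants.
\item[(P5)] If $v\in\cS(B_1^+)$, $|v|\le1$, and $v=0$ on $B_1'$, then $|v-ax_n|\le C|x|^{1+\alpha}$ for some $|a|\le C$ \cite[Theorem 1.1]{SS}.
\item[(P6)] If $F(D^2u)=1$ in $B_1^+$ and $u=0$ on $B_1'$, then $u=P+O(|x|^{2+\alpha})$ at the origin for a polynomial $P$ of degree at most two \cite[Theorem 1.2]{SS}.
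\end{itemize}
Both (P3) and (P4) follow by comparison with the usual radial barriers.

\begin{lem}\label{basic}
Let $u$ be a solution in $D$.
\begin{itemize}
\item[(i)] For every $e\in\R^n$, $\partial_eu\in\cS(\Omega)$ and $(\partial_eu)^+$ is a subsolution in $D$.
\item[(ii)] If $y\in\overline\Omega$ and $\overline{B_r(y)}\subset D$, then $\sup_{B_r(y)}u\ge u(y)+cr^2$.
\item[(iii)] Every $z\in\Gamma_0$ satisfies $\nabla u(z)=0$ and $z\in\overline{\{u>0\}}$.
\item[(iv)] If $u\in P_1^+(M)$, then $|\nabla'u|\le C(1+M)x_n$ in $B_{3/4}^+$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By (P2), the difference quotients of $u$ belong to $\cS$ locally in $\Omega$, and they converge locally uniformly to $\partial_eu$. Suppose a test function touches $(\partial_eu)^+$ from above. If $\partial_eu>0$ at that point, then the point is in $\Omega$. Otherwise the test function has a local minimum there. In both cases the required inequality holds.

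(ii) By continuity assume $y\in\Omega$, and choose $c$ with $F(2cI)<1$. An interior maximum point of $u-c|x-y|^2$ in $\overline{B_r(y)}$ cannot be $y$. It therefore lies in $\Omega$, which contradicts the equation. So the maximum is attained on $\partial B_r(y)$.

(iii) The gradient vanishes on $\Gamma$ and is continuous up to the flat boundary. Since $u$ is a subsolution, if $u\le0$ near $z$ then $u\equiv0$ near $z$, by the strong maximum principle or Hopf's lemma. This contradicts $z\in\overline\Omega$.

(iv) Apply (P1), and then (P3) to $(\partial_eu)^+$ for unit vectors $e\perp e_n$.
\end{proof}

Part (ii) is the usual non-degeneracy property, cf.\ \cite{CS}. It has the following consequence: if solutions $u_k$ converge uniformly to a constant on an open set, then $\nabla u_k=0$ on any given compact subset for large $k$.

\section{Non-transversal intersection and blow-ups}

The first four statements of this section concern functions such that, for some $N>0$,
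\begin{equation}\label{TN}
u\text{ is a solution in }Q_1\quad\text{and}\quad|\nabla'u|\le Nx_n\text{ in }Q_1.
\end{equation}
The bound on $\nabla'u$ is invariant under quadratic rescaling. It forces $u$ to satisfy an approximate ordinary differential equation on vertical lines.

\begin{lem}\label{prof}
Assume \eqref{TN}, and let $g(t)=u(te_n)$ and $q=g'(0)$. The following hold for $0\le t<1$.
\begin{itemize}
\item[(i)] There is a concave function $\psi$ with $|g(t)-\frac\beta2t^2-\psi(t)|\le CNt^2$. In particular $\psi(0)=0$ and $\psi'(0)=q$.
\item[(ii)] $qt-CNt^2\le g(t)\le qt+(\frac\beta2+CN)t^2$.
\item[(iii)] If $0\le s\le t$ and $se_n\in\overline{\{u>0\}}$, then $g(t)\ge\frac\beta2(t-s)^2-CNt^2$.
\end{itemize}
\end{lem}

\begin{proof}
Define
$$G(t)=\sup_{|x'|<1}\{u(x',t)-N|x'|^2\},\qquad H(t)=\inf_{|x'|<1}\{u(x',t)+N|x'|^2\}.$$
Since $|u(x',t)-g(t)|\le Nt|x'|$, both extrema are attained in $\{|x'|\le t\}$. The functions $G$ and $H$ are continuous, and
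$$g-\tfrac14Nt^2\le H\le g\le G\le g+\tfrac14Nt^2.$$
Suppose $\varphi\in C^2$ touches $G$ from above at $t_0\in(0,1)$. Then $\varphi(x_n)+N|x'|^2$ touches $u$ from above at a point of height $t_0$, and this point is in $\Omega$ if $\varphi'(t_0)\ne0$. With $C_0=2(n-1)\lambda_1/\lambda_0$, ellipticity gives
\begin{equation}\label{ode}
\varphi''(t_0)\ge-C_0N,\qquad\text{and}\qquad\varphi''(t_0)\ge\gamma:=\beta-C_0N\ \text{ if }\varphi'(t_0)\neq0.
\end{equation}
Hence $G+\frac12C_0Nt^2$ is convex. In the same way $\psi=H-\frac12(\beta+C_0N)t^2$ is concave. Both functions vanish at $0$ with derivative $q$, which gives (i) and (ii).

For (iii), it suffices to treat the case $u(se_n)>0$; the general case follows by applying this one on nearby vertical lines. Then $G(0)=0<G(s)$. If $\gamma\le0$, convexity gives $G(t)\ge-\frac12C_0Nt^2$ for $t\ge s$, and (iii) follows because $\beta\le C_0N$.

If $\gamma>0$, it is enough to show that $G(t)\ge\frac\gamma2(t-s)^2$ for $t\geq s$. Suppose this fails at $t_1>s$. Choose $\gamma'\in(0,\gamma)$ and $\eps>0$ so that $\varphi(t)=\eps t+\frac{\gamma'}2((t-s)^+)^2$ satisfies $\varphi(s)<G(s)$ and $\varphi(t_1)>G(t_1)$. Then $G-\varphi$ attains its maximum over $[0,t_1]$ at an interior point $t_0$. Since $\varphi''\le\gamma'$, a parabola with slope $\varphi'(t_0)>0$ and second derivative $\gamma'$ touches $G$ from above at $t_0$. This contradicts \eqref{ode}.
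\end{proof}

\begin{lem}\label{near}
Assume \eqref{TN} and $he_n\in\Gamma_0$, where $0\le h<1$. Let $\eta(x)=N|x|+(1+N)h$. Then
$$\Big|u(x)-\frac\beta2x_n^2\Big|\le C\eta(x)\,x_n\qquad\text{in }Q_1,$$
and every critical point $x\in Q_{1/2}$ of $u$ satisfies $x_n\le C\eta(x)$.
\end{lem}

\begin{proof}
If $h=0$ then $q=0$. If $h>0$, then $g(h)=0$ and Lemma \ref{prof}(ii) give $|q|\le C(1+N)h$. It follows that
$$|g(t)-\tfrac\beta2t^2|\le C(1+N)ht+CNt^2.$$
Here the upper bound, and the lower bound for $t\le h$, come from Lemma \ref{prof}(ii). The lower bound for $t\ge h$ comes from Lemmas \ref{prof}(iii) and \ref{basic}(iii). Since $|u(x)-g(x_n)|\le N|x'|x_n$, the first claim follows.

Let $x\in Q_{1/2}$, $\theta=\eta(x)/x_n$, and $U(y)=u(x+x_ny)/x_n^2$. Then $|U-\frac\beta2(1+y_n)^2|\le C\theta$ in $B_{1/2}$. If $\theta\le1$, then (P1) bounds $U$ in $C^{1,\alpha}(B_{1/4})$, and interpolation gives $|\nabla U(0)-\beta e_n|\le C\theta^{\alpha/(1+\alpha)}$. Thus $\nabla u(x)\ne0$ when $\theta$ is below a universal constant.
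\end{proof}

From now on $\ell=1/8$. Under \eqref{TN}, the quantity
\begin{equation}\label{E}
E(t)=2\ell t-\frac{u(\ell e_1+te_n)-u(-\ell e_1+te_n)}{N}
\end{equation}
is non-negative. It measures how far $u$ is from increasing at the maximal rate at height $t$.

\begin{prop}\label{slide}
There are universal $\sigma_0,\kappa>0$ such that if \eqref{TN} holds and $E(t)\le\sigma_0t$ for $0<t<\ell$, then $\partial_1u>0$ in $Q_\kappa$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $4\kappa\le\ell$, and let $x$ and $y=x+se_1$ be points of $Q_{4\kappa}$ with $s\ge0$. Compare $u(y)$ with $u(\ell e_1+x_ne_n)$, and $u(x)$ with $u(-\ell e_1+x_ne_n)$, using \eqref{TN}. Since $|\xi\pm\ell e_1|\le\ell\pm\xi_1+|\xi|^2/(2\ell)$,
\begin{align*}
u(y)-u(x)&\ge Nx_n\big(2\ell-\sigma_0-|y'-\ell e_1|-|x'+\ell e_1|\big)\\
&\ge Nx_n\big(s-\sigma_0-16\kappa^2/\ell\big).
\end{align*}
Let $\eps\in(0,1/8)$ be a universal constant, to be fixed below. Choose $\kappa$ and then $\sigma_0$ so that $16\kappa/\ell+\sigma_0/\kappa\le\eps$, and replace $u$ by $u(\kappa x)/\kappa^2$. Then, whenever $s\ge0$ and $x,x+se_1\in Q_4$,
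\begin{equation}\label{Phi}
\Phi(x,s):=sx_n-\frac{u(x+se_1)-u(x)}N\le\min\{\eps,2s\}\,x_n.
\end{equation}
It remains to show that $\partial_1u>0$ in $Q_1$.

\emph{Step 2.} Fix $z\in Q_1$. Let $\phi(s)=s-\frac14s^{3/2}$. On $(0,2]$ it satisfies $s/2\le\phi\le s$, $0<\phi'\le1$, and $\phi''=-\frac3{16}s^{-1/2}$. Set
$$\Psi(x,s)=\tfrac12\phi(s)\phi(x_n)+\eps x_n|x-z|^2.$$
We claim that $\Phi\le\Psi$ on $\{|x-z|\le1,\ x_n\ge0,\ 0\le s\le1\}$. Taking $x=z$, dividing by $s$ and letting $s\to0$ then gives $\partial_1u(z)\ge Nz_n/2$, as desired.

Suppose instead that $\Phi-\Psi$ has a positive maximum at $(\bar x,s)$. Write $t=\bar x_n$ and $\bar y=\bar x+se_1$. Then $t>0$, $s>0$, and \eqref{Phi} gives
\begin{equation}\label{loc}
s/8+\eps|\bar x-z|^2<\min\{\eps,2s\}.
\end{equation}
So the maximum is interior. Differentiating in $s$ and in $x_1$ gives
\begin{align*}
\partial_1u(\bar y)/N&=t-\tfrac12\phi'(s)\phi(t)\ge t/2,\\
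\partial_1u(\bar x)/N&=\partial_1u(\bar y)/N+2\eps t(\bar x_1-z_1)\ge t/4.
\end{align*}
Hence $\bar x,\bar y\in\Omega$, and $F(D^2u)=1$ near both points.

\emph{Step 3.} Let $\Theta(x,y)=\Psi(x,y_1-x_1)-(y_1-x_1)x_n$, which is smooth near $(\bar x,\bar y)$. The function $(u(x)-u(y))/N-\Theta(x,y)$, restricted to $V=\{(x,y):y-x\in\R e_1\}$, has a local maximum at $(\bar x,\bar y)$. After subtracting
$$|x-\bar x|^4+|y-\bar y|^4+j\sum_{i\ge2}(x_i-y_i)^2,$$
it has local maxima in $\R^{2n}$ at points that converge to $(\bar x,\bar y)$ as $j\to\infty$. Apply the theorem on sums \cite[Theorem 3.2]{CIL} at these points, and note that the Hessian of the last term vanishes on $V$. For every $\mu>0$ this yields symmetric matrices $X,Y$ with $F(NX)\ge1\ge F(NY)$ and
$$X\xi\cdot\xi-Y\zeta\cdot\zeta\le D^2\Theta(\bar x,\bar y)(\xi,\zeta)\cdot(\xi,\zeta)+\mu(|\xi|^2+|\zeta|^2)\qquad\text{for }(\xi,\zeta)\in V.$$

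Let $Z$ be the Hessian of $\eps x_n|x-z|^2$ at $\bar x$, so that $|Z|\le C\eps(t+|\bar x-z|)$, and put $A=X-Y-Z-2\mu I$. The choices $\zeta=\xi$ and $(\xi,\zeta)=(e_1,-e_1)$ give
$$A\le\tfrac12\phi(s)\phi''(t)\,e_n\otimes e_n\le0,\qquad A_{11}\le2\phi''(s)\phi(t).$$
Therefore
$$\cP^+(A)=\lambda_0\tr A\le\lambda_0(A_{11}+A_{nn})\le-c\,(ts^{-1/2}+st^{-1/2}).$$
On the other hand, $0\le\cP^+(X-Y)\le\cP^+(A)+C|Z|+C\mu$. Letting $\mu\to0$ and using \eqref{loc},
$$ts^{-1/2}+st^{-1/2}\le C\eps t+C\sqrt{\eps s}.$$
The left side is at least $t$, because $s\le1$. It is also at least $\sqrt s$, as one sees by considering $t\ge s$ and $t\le s$ separately. This is a contradiction if $\eps$ is small.
\end{proof}

\begin{prop}\label{decay}
There is a universal $\delta\in(0,1/2)$ with the following property. Assume \eqref{TN}, let $\tau=\min\{N,1\}$, and suppose $he_n\in\Gamma_0$ with $0\le h\le\delta\tau$. Then
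$$|\nabla'u|\le(1-\delta\tau)Nx_n\qquad\text{in }Q_{1/2}.$$
\end{prop}

\begin{proof}
Suppose there is a sequence of counterexamples $F,u,N,h$ with $\delta\to0$. The index is suppressed, and $o(\cdot)$ refers to this sequence. We show that along a subsequence
\begin{equation}\label{goal}
\sup_{0<t\le\ell}E(t)/t\to0.
\end{equation}
Proposition \ref{slide} then gives $Q_\kappa\subset\Omega$, which contradicts $he_n\in\overline\Gamma$ since $h\to0$.

After a rotation in $x'$, $\partial_1u(y)>(1-\delta\tau)Ny_n$ at some $y\in Q_{1/2}$. By Lemma \ref{basic}(i),
$$w=x_n-(\partial_1u)^+/N$$
is a non-negative supersolution in $Q_1$, and $w(y)<\delta\tau y_n$. So (P4) gives
\begin{equation}\label{small}
\inf_Bw\le\delta\tau/c_B\qquad\text{for every ball }B\subset Q_1.
\end{equation}
Along a subsequence, one of the following two cases occurs.

\emph{Case 1: $N$ is bounded away from zero.} By Lemma \ref{near}, the functions $u/N$ are uniformly bounded. By (P1), applied with the operators $F(N\,\cdot)/N$, a subsequence converges in $C^1(\overline{Q_{1/2}})$ to some $U$. By \eqref{small}, $\partial_1U=x_n$ on a dense set, and hence in all of $Q_{1/2}$. Thus $E\to0$ in $C^1([0,\ell])$. Since $E(0)=0$, \eqref{goal} follows.

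\emph{Case 2: $N\to0$.} Now $\tau=N$. By Lemma \ref{near} there is a universal $C_1\ge1$ such that, with $T=C_1N$,
$$Q_{1/2}\cap\{x_n>T\}\subset\Omega.$$

Consider first the heights $t\in[T,\ell]$. The function $\tilde w=x_n-\partial_1u/N$ is non-negative and belongs to $\cS(Q_{1/2}\cap\{x_n>T\})$. It equals $w$ wherever $w<x_n$. Hence \eqref{small} with $B=B_{1/16}(e_n/4)$ and the Harnack inequality give $\tilde w(se_1+e_n/4)\le C\delta N$ for $|s|\le\ell$. Define
$$W(x)=2\ell x_n-\frac{u(x+\ell e_1)-u(x-\ell e_1)}N=\int_{-\ell}^\ell\tilde w(x+se_1)\,ds.$$
Then $W\ge0$, $|\nabla'W|\le2x_n$, $W(te_n)=E(t)$, and
\begin{equation}\label{Wup}
W(e_n/4)\le C\delta N.
\end{equation}
Moreover $W\in\cS(B'_{3/8}\times(T,1/2))$ by (P2).

Fix $\sigma\in(0,1/4)$ and suppose $E(t)\ge\sigma t$ for some $t\in[T,\ell]$. Then $W\ge\sigma t/2$ on the disk $B'_{\sigma/4}\times\{t\}$. Applying (P3) to $\sigma t/2-W$ in $B'_{\sigma/4}\times(t,t+\sigma/4)$ gives $W((t+c\sigma)e_n)\ge\sigma t/4$. A Harnack chain along the $x_n$-axis, whose length depends only on $\sigma$, then gives
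$$W(e_n/4)\ge c(\sigma)\,t\ge c(\sigma)N.$$
This contradicts \eqref{Wup} once $\delta$ is small. Therefore
\begin{equation}\label{high}
\sup_{T\le t\le\ell}E(t)/t\to0.
\end{equation}

It remains to treat $t\in(0,T]$. Let $g(t)=u(te_n)$ and $g_\pm(t)=u(\pm\ell e_1+te_n)$. Let $\psi_\pm$ be the concave functions that Lemma \ref{prof}(i) associates with $g_\pm$, and put $\chi_\pm(t)=\psi_\pm(t)\mp N\ell t$. Then $\chi_\pm$ is concave, $\chi_\pm(0)=0$, and
\begin{equation}\label{chi}
\chi_\pm(t)=g_\pm(t)-\tfrac\beta2t^2\mp N\ell t+O(Nt^2).
\end{equation}
The two numbers $N\ell t\mp(g_\pm(t)-g(t))$ are non-negative and their sum is $NE(t)$. By \eqref{high}, both are $o(N^2)$ at $t=T$ and at $t=2T$. At these heights $g(t)=\frac\beta2t^2+o(N^2)$, by Lemma \ref{near} and $h\le\delta N$. So for $\chi=\chi_\pm$,
$$\chi(T)=o(N^2),\qquad\chi(2T)=o(N^2).$$
By concavity, for $0<t\le T$,
$$\frac{\chi(T)}T\le\frac{\chi(t)}t\le\chi'(0),\qquad\chi(t)\le2|\chi(T)|+|\chi(2T)|=o(N^2).$$
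Lemma \ref{prof}(ii) and \eqref{chi} give $\chi(t)\ge\chi'(0)t-Ct^2$. Taking $t=\sigma T$ with $\sigma\in(0,1)$ fixed, we get $\chi'(0)\le C\sigma N+o(N)/\sigma$. Since $\sigma$ is arbitrary,
$$\sup_{0<t\le T}|\chi_\pm(t)|/t=o(N).$$
Finally, $NE(t)=\chi_-(t)-\chi_+(t)+O(Nt^2)$ by \eqref{chi}. Hence $\sup_{0<t\le T}E(t)/t\to0$, and \eqref{goal} follows.
\end{proof}

\begin{prop}\label{log}
There is $r_1>0$, depending only on $n,\lambda_0,\lambda_1,M$, such that if $u\in P_1^+(M)$, $z\in\Gamma_0\cap B_{1/2}$, $0<r\le r_1$ and $z_n\le r$, then
$$|\nabla'u|\le C\omega(r)\,x_n\qquad\text{in }Q_r(z').$$
\end{prop}

\begin{proof}
Let $\rho_k=2^{-k-3}$. By Lemma \ref{basic}(iv), $|\nabla'u|\le N_0x_n$ in $Q_{\rho_0}(z')$ with $N_0=C(1+M)\ge1$. Define
$$N_{k+1}=(1-\delta\min\{N_k,1\})N_k.$$
This sequence decreases geometrically until $N_k\le1$, and from then on $\delta\le1/N_{k+1}-1/N_k\le2\delta$. Hence $N_k\ge1/(k+2)$ for all $k$, and $N_k\le2/(\delta k)$ for all $k$ beyond an index determined by $N_0$.

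Let $m$ be the largest integer with $\rho_m\ge\sqrt r$; it is comparable to $|\log r|$. If $r_1$ is small, then for $k\le m$
$$z_n/\rho_k\le\sqrt r\le\delta/(m+2)\le\delta\min\{N_k,1\}.$$
So Proposition \ref{decay} applies successively to $u((z',0)+\rho_kx)/\rho_k^2$, and gives $|\nabla'u|\le N_mx_n$ in $Q_{\rho_m}(z')\supset Q_r(z')$. For small $r_1$ we have $N_m\le2/(\delta m)\le C\omega(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tt}]
Here $0\in\Gamma_0$. Let $x\in B^+_{r_1/4}$ and $r=4|x|$. By Proposition \ref{log}, Lemma \ref{near} applies to $u(r\,\cdot)/r^2$ with $h=0$ and $N=C\omega(r)$. It gives \eqref{rate}, and it shows that
$$x_n\le C\omega(|x|)|x|\qquad\text{if }\nabla u(x)=0.$$
For $|x|<r_0$ with $r_0$ small, this inequality implies $|x|\le2|x'|$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bu}]
If $0\in\overline\Gamma$, then \eqref{rate} has just been proved. Otherwise some half-ball $B_r^+$ is disjoint from $\Gamma$. By connectedness, either $u\equiv0$ or $F(D^2u)=1$ in $B_r^+$. In the second case (P6) gives $u=P+O(|x|^{2+\alpha})$. The polynomial $P$ vanishes on $\{x_n=0\}$ and $\nabla P(0)=0$, so it has the stated form.
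\end{proof}

\section{Regularity of the free boundary}

The interior ingredient is an improvement of flatness by compactness, in the spirit of \cite{DS}. Flatness is measured here by the size of the tangential derivatives, so that neither a sign condition on $u$ nor smoothness of $F$ is needed.

For a unit vector $\nu$, define $\beta_\nu$ by $F(\beta_\nu\,\nu\otimes\nu)=1$. Let $u$ be a solution in $B_r(y)$ with $y\in\Gamma$. Say that $u$ is \emph{$\eps$-flat in $B_r(y)$ in the direction $\nu$} if, in this ball,
\begin{equation}\label{flat}
|\nabla u-(\partial_\nu u)\nu|\le\eps r,\qquad\big|\nabla u-\beta_\nu((x-y)\cdot\nu)^+\nu\big|\le\frac r{8\lambda_1}.
\end{equation}

\begin{lem}\label{iof}
Let $u$ be $\eps$-flat in $B_r(y)$ in the direction $\nu$.
\begin{itemize}
\item[(i)] Let $\sigma>0$. If $\eps$ is small in terms of $\sigma$ and universal constants, then in $B_{r/2}(y)$ one has $\nabla u=0$ where $(x-y)\cdot\nu<-\sigma r$, and $\nabla u\ne0$ where $(x-y)\cdot\nu>\sigma r$.
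\item[(ii)] There are universal $\eps_0,\rho\in(0,1/4)$ such that if $\eps\le\eps_0$, then $u$ is $\eps/2$-flat in $B_{\rho r}(y)$ in a direction $\tilde\nu$ with $|\tilde\nu-\nu|\le C\eps$.
\end{itemize}
\end{lem}

\begin{proof}
Normalize so that $y=0$, $r=1$, $\nu=e_n$, and $u(0)=0$. Consider any sequence $F_k,u_k$ with $\eps_k\to0$. It suffices to prove both conclusions for large $k$ along a subsequence.

By (P1) we may assume that $F_k\to F$ and that $u_k\to g(x_n)$ in $C^1_{loc}(B_1)$. The limit is a solution, so $g$ is convex, $g''=\beta$ where $g'\ne0$, and $g'(0)=0$. Thus $\{g'=0\}$ is an interval containing $0$, outside of which $g'$ has slope $\beta$. By \eqref{flat}, $|g'|\le\beta/8$ on $(-1,0)$, so this interval contains $[-7/8,0]$. By Lemma \ref{basic}(ii) its right endpoint is $0$. Hence
$$g'(t)=\beta t^+\qquad\text{on }(-7/8,1).$$
Non-degeneracy and $C^1$ convergence now give (i), even with $B_{3/4}$ in place of $B_{1/2}$.

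Let $V_k=\nabla'u_k/\eps_k$, so that $|V_k|\le1$. For each $\sigma>0$ and large $k$, Lemma \ref{basic}(i) and (P3) give $|V_k|\le C(x_n+\sigma)^+$ in $B_{1/2}$. Also, the components of $V_k$ belong to $\cS(B_{3/4}\cap\{x_n>\sigma\})$. So a subsequence converges uniformly in $B_{1/2}$ to a continuous $V$ that vanishes for $x_n\le0$ and has components in $\cS(B_{1/2}^+)$. By (P5) there is $a\in\R^{n-1}$ with $|a|\le C$ and $|V-ax_n^+|\le C|x|^{1+\alpha}$.

Let $\nu_k$ be the unit vector in the direction of $(\eps_ka/\beta,1)$. In $B_\rho$, the distance from $\nabla u_k$ to the line $\R\nu_k$ is at most
$$\big|\nabla u_k-(\partial_nu_k)(\eps_ka/\beta,1)\big|=\eps_k\big|V_k-a\,\partial_nu_k/\beta\big|\le\eps_k\big(C\rho^{1+\alpha}+o(1)\big).$$
Fix $\rho$ with $C\rho^\alpha\le1/4$. Then for large $k$ the first inequality in \eqref{flat} holds in $B_\rho$ with $\eps_k/2$ and $\nu_k$. The second holds by the $C^1$ convergence.
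\end{proof}

\begin{prop}\label{locgr}
There are a universal $\gamma>0$ and $r_2>0$, depending only on $n,\lambda_0,\lambda_1,M$, with the following property. Let $u\in P_1^+(M)$ and $z\in\Gamma_0\cap B_{1/2}$, with $0<h=z_n\le r_2$. Then $\Gamma\cap(B_h'(z')\times(0,2h))$ is the graph of a function $f_z:B_h'(z')\to(h/2,3h/2)$, $u$ vanishes on and below this graph, and
$$|\nabla f_z|\le C\omega(h),\qquad|\nabla f_z(x')-\nabla f_z(y')|\le C\big(|x'-y'|/h\big)^\gamma.$$
\end{prop}

\begin{proof}
Let $U(x)=u((z',0)+hx)/h^2$. By Proposition \ref{log}, $|\nabla'U|\le Nx_n$ in $Q_8$ with $N=C\omega(h)$, and $N$ is as small as we wish if $r_2$ is small. By Lemma \ref{near} and (P1), $U$ is universally bounded in $C^{1,\alpha}(\overline{Q_4})$.

Any limit of such functions as $N\to0$ has the form $g(x_n)$, where $0\le g''\le\beta$ and $g(0)=g(1)=g'(1)=0$. So $g=0$ on $[0,1]$ and $g\le\frac\beta2(t-1)^2$ for $t\ge1$. Lemma \ref{prof}(iii) gives the reverse inequality. Consequently, given a small $\sigma>0$, for small $N$ we have
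$$\big\|U-\tfrac\beta2((x_n-1)^+)^2\big\|_{C^1(Q_4)}\le\sigma.$$
By non-degeneracy we may also assume that in $D=B_1'\times(1/8,2)$ the gradient of $U$ vanishes for $x_n<1-\sigma$ and is non-zero for $x_n>1+\sigma$. So $\Sigma=\Gamma(U)\cap D$ lies in $\{|x_n-1|\le\sigma\}$ and meets the vertical line over each point of $B_1'$.

If $\sigma$ is small, then for every $y\in\Sigma$ the function $U$ is $4N$-flat in $B_{1/2}(y)$ in the direction $e_n$. Put $s_j=\rho^j/2$. By Lemma \ref{iof}(ii), $U$ is $2^{2-j}N$-flat in $B_{s_j}(y)$ in directions $\nu_j(y)$, which converge to a limit $\nu(y)$ with
$$|\nu_j(y)-\nu(y)|\le C2^{-j}N,\qquad|\nu(y)-e_n|\le CN.$$
Apply Lemma \ref{iof}(i) at all of these scales. For small $\sigma$ and $N$, it gives $|x_n-y_n|\le\frac12|x-y|$ for all $x,y\in\Sigma$. It also gives $(x-y)\cdot\nu(y)=o(|x-y|)$ as $x\to y$ in $\Sigma$. So $\Sigma$ is the graph of a differentiable function with normal $\nu$, and its gradient is at most $CN$.

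Let $y,\tilde y\in\Sigma$ with $|y-\tilde y|\le s_j/4$. The point $x=y+\frac12s_j\nu_j(y)$ lies in both $B_{s_j}(y)$ and $B_{s_j}(\tilde y)$. The second inequality in \eqref{flat} gives $|\nabla U(x)|\ge cs_j$. The first, used at both centers, then gives $|\nu_j(y)-\nu_j(\tilde y)|\le C2^{-j}N$. Thus $\nu$ is H\"older continuous, with exponent $\gamma$ defined by $\rho^\gamma=1/2$.

The part of $D$ below $\Sigma$ is connected, is disjoint from $\Gamma(U)$, and contains critical points. So $U$ is constant there, and the constant is $U(e_n)=0$. If $U(y',s)>0$ for some $|y'|<1$ and $s<1/2$, then Lemma \ref{prof}(iii) gives $U(y',3/4)\ge\beta/32-CN>0$, which is false. Hence $U\le0$ in $B_1'\times(0,1/2)$, and the strong maximum principle gives $U\equiv0$ there. Scaling back completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gr}]
By Theorem \ref{tt}, we may take $r_0\le\min\{r_2,1/4\}$ so small that $\Gamma\cap Q_{r_0}$ lies in $\{x_n\le r_0/2\}$ and does not meet the $x_n$-axis. Each vertical line contains at most one point of $\Gamma_0\cap Q_{r_0}$, since otherwise Proposition \ref{locgr} fails at the higher of two such points. Let $f(x')$ be the height of this point if it exists, and let $f(x')=0$ otherwise.

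By Proposition \ref{locgr}, the set $\{f>0\}$ is open, $u$ vanishes below the graph, and $f=f_z$ in $B'_{z_n}(z')\cap B'_{r_0}$ for each $z\in\Gamma_0\cap Q_{r_0}$. Since $\Gamma_0$ is closed, $f$ is also continuous at its zeros. As $|\nabla f|\le C\omega(f)$ in $\{f>0\}$, it follows that $f\in C^1(B'_{r_0})$, with $\nabla f=0$ on $\{f=0\}$.

Let $d=|x'-y'|$ and $h=f(x')\ge f(y')$. If $h\le\sqrt d$, then
$$|\nabla f(x')|+|\nabla f(y')|\le C\omega(\sqrt d)=2C\omega(d).$$
If $h>\sqrt d$, then $d<h$, and
$$|\nabla f(x')-\nabla f(y')|\le C(d/h)^\gamma\le Cd^{\gamma/2}\le C\omega(d).\qedhere$$
\end{proof}

\section{Optimality}

The first example is a quantitative version, for general $F$, of the Hopf lemma argument that rules out $C^{1,\mathrm{Dini}}$ regularity for the Laplacian (cf.\ \cite[Remark 8.8]{PSU}).

\begin{proof}[Proof of Theorem \ref{ex}{\rm(i)}]
It is enough to treat $n=2$. In general, restrict $F$ to the $(x_1,x_n)$-plane and extend the planar solution to be constant in the other variables.

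\emph{Construction.} Let $p(t)=t+\frac\beta2t^2$ and $R=(-L,L)\times(0,1)$, with $L$ large. Let $\zeta$ be continuous and non-decreasing, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. Let $u$ be the viscosity solution of the obstacle problem
$$\min\{u,\,1-F(D^2u)\}=0\ \text{ in }R,\qquad u=\zeta(x_1)p(x_2)\ \text{ on }\partial R.$$
Comparison holds for this problem by (P2), and existence follows from Perron's method \cite{CIL}. We have $F(D^2u)\le1$, with equality in $\{u>0\}$. A test function touching $u$ from above at a zero has a local minimum, so $F(D^2u)\ge0$. Since $\nabla u=0$ at interior zeros, $u$ satisfies \eqref{def}.

Comparison gives $0\le u\le p(x_2)$. Comparing $u$ with its horizontal translates then gives $v:=\partial_1u\ge0$. For large $L$, the barrier $((x_1+L/2)^+)^2/(2\lambda_1)$ shows that $u=0$ for $x_1\le-L/2$. For a small universal $\mu>0$, the function
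$$\varphi=p(x_2)-(1+\beta)e^{\mu(1-x_1)}x_2(2-x_2)$$
satisfies $F(D^2\varphi)\ge1$ in $R$, and $\varphi\le u$ on the boundary of $(1,L)\times(0,1)$. Hence $u\ge\varphi>0$ in $R\cap\{x_1\ge L/2\}$ when $L$ is large.

If $v$ vanished at a point of $\{u>0\}$, it would vanish in the whole component of that point, by the strong maximum principle. Then $u$ would stay constant and positive along the horizontal segment to the left, which is impossible. So $\Omega=\{u>0\}$ and $v>0$ in $\Omega$.

Every thin rectangle $(-L/2-1,L/2+1)\times(0,\eps)$ meets both $\Omega$ and its complement, and therefore meets $\Gamma$. So there is a contact point. After a translation it is the origin, and $u\in P_1^+(p(1))$.

\emph{The lower bound.} Suppose the upper limit in the statement is smaller than some $\theta\in(0,1)$. Put $r_k=4^{-k}$ and $t_k=5\theta r_k/k$. For large $k$, the connected set $Q_{3r_k}\cap\{x_2>t_k\}$ is disjoint from $\Gamma$, and it contains $r_ke_2$, which is in $\Omega$ by Theorem \ref{tt}. So $v$ is positive and of class $\cS$ in
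$$R_k=(-2r_k,2r_k)\times(t_k,t_k+2r_k).$$
By (P4), for one large $k$ there is $A_k>0$ such that
\begin{equation}\label{Ak}
v\ge A_k(x_2-t_k)\qquad\text{in }Q_{r_k}.
\end{equation}
Assume \eqref{Ak}. In $R_{k+1}\subset Q_{r_k}$, the subsolution $A_k(x_2-t_{k+1})-v$ is at most $A_kt_k$, and it is non-positive on the bottom side. By (P3) and $v\ge0$, \eqref{Ak} holds at level $k+1$ with $A_{k+1}=(1-C\theta/k)A_k$.

By induction, $A_k\ge Ak^{-2C\theta}$ for some $A>0$ and all large $k$. But Proposition \ref{log}, used at the point $r_ke_2/2$, gives $A_k=O(1/k)$. Hence $2C\theta\ge1$, and the upper limit is at least a universal constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}{\rm(ii)}]
Let $\vartheta\in C_c^\infty(\R)$ equal $e^{-1/s^2}\sin(1/s)$ near $0$. Define
\begin{gather*}
v(s,t)=\frac{t^2}2+t\vartheta(s)-\frac{t^3}6\vartheta''(s)-\frac{t^4}{12}(1+s^2)+\frac{t^6}{180},\\
u(x)=v(x_2,x_n)+x_n(x_1^2-x_3^2+x_1x_2x_3).
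\end{gather*}
Then $u=0$ on $\{x_n=0\}$, $\partial_{11}u=2x_n$, $\partial_{13}u=x_2x_n$, and
\begin{equation}\label{lap}
\Delta u=1-x_n^2(1+x_2^2)-\tfrac16x_n^3\,\vartheta^{(4)}(x_2).
\end{equation}

For $p\in\R^2$ let $K(p)=\frac16p_1^3\,\vartheta^{(4)}(p_2/p_1)$, with $K=0$ on $\{p_1=0\}$. This function is smooth away from the origin and homogeneous of degree three, so it is $C^2$. Take a smooth convex function on $\R^2$ that equals $|p|^2$ near $0$ and has gradient at most $1/8$. Add to it $K(p)\,\eta(p/\varrho)$, where $\eta$ is a cutoff equal to $1$ near $0$. The added term has $C^2$ norm $O(\varrho)$. So for small $\varrho$ the sum $\Xi$ is convex and $C^2$, satisfies $|\nabla\Xi|\le1/4$, and equals $|p|^2+K(p)$ near $0$. The operator
$$F(X)=\tr X+\Xi(X_{11}/2,\,X_{13})$$
is convex, $C^2$ and uniformly elliptic, and $F(0)=0$. By \eqref{lap}, $F(D^2u)=1$ in $B_r^+$ for some $r>0$.

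For $x_n>0$, the equations $\partial_1u=\partial_3u=0$ force $x_1=x_3=0$. So the critical set lies in this subspace of codimension two. It therefore coincides with $\Gamma$, and $F(D^2u)=\chi_\Omega$ a.e. On this subspace, $\nabla u=0$ exactly when $\nabla v(x_2,x_n)=0$.

For small $s$ and $t\geq0$ we have
$$t\vartheta(s)+t^2/4\le v(s,t)\le t\vartheta(s)+t^2.$$
Let $J$ be an interval near $0$ between consecutive zeros of $\vartheta$, with $\vartheta<0$ in its interior, and let $m=\max_J|\vartheta|$. Then $v\ge0$ on the boundary of $J\times[0,4m]$ and $v<0$ somewhere inside, so $v$ has an interior critical point. Such intervals accumulate at $0$, and $m\to0$ along them. Hence $0\in\overline\Gamma$. The function $u(rx)/r^2$ is the required solution.
\end{proof}

\begin{thebibliography}{CCKS96}

\bibitem[CC95]{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

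\bibitem[CCKS96]{CCKS} L. Caffarelli, M. G. Crandall, M. Kocan, and A. \'Swi\k{e}ch, On viscosity solutions of fully nonlinear equations with measurable ingredients, \emph{Comm. Pure Appl. Math.} 49 (1996), 365--397.

\bibitem[CS02]{CS} L. Caffarelli and J. Salazar, Solutions of fully nonlinear elliptic equations with patches of zero gradient: existence, regularity and convexity of level curves, \emph{Trans. Amer. Math. Soc.} 354 (2002), 3095--3115.

\bibitem[CSS04]{CSS} L. Caffarelli, J. Salazar, and H. Shahgholian, Free-boundary regularity for a problem arising in superconductivity, \emph{Arch. Ration. Mech. Anal.} 171 (2004), 115--128.

\bibitem[Cha95]{Ch} S. J. Chapman, A mean-field model of superconducting vortices in three dimensions, \emph{SIAM J. Appl. Math.} 55 (1995), 1259--1274.

\bibitem[CRS96]{CRS} S. J. Chapman, J. Rubinstein, and M. Schatzman, A mean-field model of superconducting vortices, \emph{European J. Appl. Math.} 7 (1996), 97--111.

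\bibitem[CIL92]{CIL} M. G. Crandall, H. Ishii, and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem[DS11]{DS} D. De Silva, Free boundary regularity for a problem with right hand side, \emph{Interfaces Free Bound.} 13 (2011), 223--238.

\bibitem[Ind19a]{I1} E. Indrei, Boundary regularity and nontransversal intersection for the fully nonlinear obstacle problem, \emph{Comm. Pure Appl. Math.} 72 (2019), 1459--1473.

\bibitem[Ind19b]{I2} E. Indrei, Non-transversal intersection of the free and fixed boundary in the mean-field theory of superconductivity, \emph{Interfaces Free Bound.} 21 (2019), 267--272.

\bibitem[Ind20]{I3} E. Indrei, Free boundary regularity near the fixed boundary for the fully nonlinear obstacle problem, arXiv:2008.11583.

\bibitem[IM16]{IM} E. Indrei and A. Minne, Nontransversal intersection of free and fixed boundaries for fully nonlinear elliptic operators in two dimensions, \emph{Anal. PDE} 9 (2016), 487--502.

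\bibitem[IL90]{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990), 26--78.

\bibitem[Mat05]{Ma} N. Matevosyan, Tangential touch between free and fixed boundaries in a problem from superconductivity, \emph{Comm. Partial Differential Equations} 30 (2005), 1205--1216.

\bibitem[MM04]{MM} N. Matevosyan and P. Markowich, Behavior of the free boundary near contact points with the fixed boundary for nonlinear elliptic equations, \emph{Monatsh. Math.} 142 (2004), 17--25.

\bibitem[NV08]{NV} N. Nadirashvili and S. Vl\u{a}du\c{t}, Singular viscosity solutions to fully nonlinear elliptic equations, \emph{J. Math. Pures Appl.} 89 (2008), 107--113.

\bibitem[PSU12]{PSU} A. Petrosyan, H. Shahgholian, and N. Uraltseva, \emph{Regularity of free boundaries in obstacle-type problems}, Grad. Stud. Math. 136, Amer. Math. Soc., 2012.

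\bibitem[SY21]{SY} O. Savin and H. Yu, Free boundary regularity in the triple membrane problem, \emph{Ars Inven. Anal.} (2021).

\bibitem[SU03]{SU} H. Shahgholian and N. Uraltseva, Regularity properties of a free boundary near contact points with the fixed boundary, \emph{Duke Math. J.} 116 (2003), 1--34.

\bibitem[SS14]{SS} L. Silvestre and B. Sirakov, Boundary regularity for viscosity solutions of fully nonlinear elliptic equations, \emph{Comm. Partial Differential Equations} 39 (2014), 1694--1717.

\bibitem[WY25]{WY} Y. Wang and H. Yu, Tangential touch between free and fixed boundaries for the fully nonlinear Alt--Phillips problem, arXiv:2509.02064.

\bibitem[Zah26]{Z} A. Zahl, Free boundary regularity for non-convex fully nonlinear Alt--Phillips problems, arXiv:2608.01508.

\end{thebibliography}

\end{document}
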